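\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\calA{{\mathcal A}}
\def\calK{{\mathcal K}}
\def\fu{{\mathfrak u}}
\def\Zo{Z^{old}}

\begin{document}

\title{All Homomorphic Expansions for Knotted Trivalent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan and Dancso proved that dotted Knotted Trivalent Graphs (dKTGs) have a homomorphic expansion: a universal finite type invariant which respects all of their operations. We find all such expansions. They form a principal homogeneous space over an explicit group, whose elements insert one diagram at every vertex and another into every chord. As a consequence, the expansions with the standard $R$-matrix are in bijection with the associators having two additional symmetries.

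We also determine exactly when the dots are needed. A set of the four standard operations on undotted KTGs is respected by some expansion if and only if it does not contain both orientation switch and edge unzip.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kontsevich integral contains all finite type invariants of knots. To use it as an algebraic tool, one also wants it to respect the operations by which knots are built, and for this it pays to enlarge the class of objects. Knotted Trivalent Graphs (KTGs) carry four natural operations, namely orientation switch, edge delete, edge unzip and connected sum, and are finitely generated under them \cite{Th}. A universal finite type invariant is called an expansion, and an expansion which respects the operations is called homomorphic.

The Kontsevich integral extends to an expansion $\Zo$ of KTGs \cite{MO,CL,Da} which respects every operation but unzip. Dancso \cite{Da} found unzip to be incompatible with edge delete, and Bar-Natan and Dancso \cite{BD1} found it to be incompatible with connected sum, both in settings where edges can be reoriented. The main theorem of \cite{BD1} repairs this defect: once the graphs are decorated with dots, a homomorphic expansion exists.

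For parenthesized braids \cite{BN3}, welded foams \cite{BD2,DHR} and the cyclic operad of ribbon braids \cite{Si}, much more than existence is known. All homomorphic expansions have been described, together with the group which permutes them. The main goal of this paper is to do the same for dotted KTGs. Theorem \ref{main} shows that every homomorphic expansion is obtained from that of \cite{BD1} by two explicit modifications, and says exactly when two modifications give the same result. It needs no symmetry, group-likeness or normalization hypothesis. Theorem \ref{assoc} deduces a bijection between normalized expansions and a class of associators.

Our second goal is to locate the obstruction for undotted KTGs precisely. Theorem \ref{sharp} shows that neither edge delete nor connected sum plays a role: unzip is already incompatible with orientation switch alone. The other three operations are compatible with each other, so this settles the existence question for every set of the four operations.

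The classification has several precedents. Its cohomological ingredient is due to Drinfel'd \cite{Dr}, and was used by Le and Murakami \cite{LM} to prove that the Kontsevich integral of links does not depend on the associator. The insertion of two-legged diagrams into chords comes from Lescop's refinement of that theorem \cite{Le}. For graphs, Cheptea and Le \cite{CL} prove uniqueness under prescribed local conditions. Uniqueness up to vertex renormalization was announced, in summary only, in the unfinished manuscript \cite[Section 2.5]{BT}. The existence half of Theorem \ref{sharp} adapts the vertex normalization used for signed KTGs in \cite{BD2}.

We close with a note on links and the normalization used in the LMO invariant. The proof of Theorem \ref{sharp} is in the appendix.

\section{Preliminaries}

This section recalls what we need from \cite{BD1} and sets up a notation that replaces pictures. We work over a field $k$ of characteristic zero.

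\subsection{KTGs and $\Zo$}

A {\it skeleton} $\Gamma$ is a trivalent graph with oriented edges and a cyclic order at each vertex. It may be disconnected and may have circle components. The set $\calK(\Gamma)$ of KTGs consists of the isotopy classes of embeddings of its oriented thickening in $\mathbb R^3$. The operation $S_e$ reverses an edge $e$. The operation $d_e$ deletes $e$, provided that at each end the other two half-edges are one incoming and one outgoing. The unzip $u_e$ cuts $e$ lengthwise into two {\it daughters} $e',e''$, provided that the other half-edges are both incoming where $e$ begins and both outgoing where it ends. The connected sum joins two graphs by a new edge.

The completed associated graded space of the finite type filtration is $\calA(\Gamma)=\prod_n\calA_n(\Gamma)$, the space of chord diagrams modulo the $4T$ and vertex invariance ($VI$) relations. We freely use Jacobi diagrams, via the $STU$ relation, and write $1$ for the empty diagram. The definition makes sense for vertices of any valence. Diagrams pull back along maps of graphs, and contracting a tree induces an isomorphism. An element of $\calA(\uparrow)$ placed on an edge can be slid along that edge.

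An {\it expansion} is a family of maps $Z:\calK(\Gamma)\to\calA(\Gamma)$ which respects the filtration and induces the identity on the associated graded space. As is implicit in \cite{BD1}, we require it to commute with isomorphisms of skeleta. An expansion identifies the completion of $k\calK(\Gamma)$ with $\calA(\Gamma)$.

The expansion $\Zo$, which can be chosen to be rational \cite{CL}, commutes with orientation switch, edge delete and connected sum. For unzip it satisfies \cite[Section 2.2]{BD1}
\begin{equation}\label{anomaly}
\Zo(u_e\gamma)=\tilde u_e\Zo(\gamma),\qquad
\tilde u_e(a)=\nu_{e'}^{-1/2}\,\nu_{e''}^{-1/2}\,u_e\big(\nu_e^{1/2}a\big).
\end{equation}
Here a subscript indicates the edge on which an element is placed, and $\nu=1+\frac1{48}W+\cdots$ is the value of the unknot, $W$ being the wheel with two legs. The element $\nu$ is invariant under orientation switch.

\subsection{Dotted KTGs}

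A dKTG may also have two kinds of bivalent vertices, {\it dots} and {\it crosses}. There are three operations. The first is orientation switch, and the second {\it cancels} a dot against an adjacent cross. The third is the {\it tree connected sum} $\#$. It takes two graphs containing trees which are mirror images of each other, with the dots of each opposite the crosses of the other. It removes the trees and joins the corresponding loose ends by dots. The leaves of a tree are interior points of edges, and the tree may be a mere segment. On diagrams, one uses $VI$ to clear the trees of legs and then does the same.

\begin{theorem}[{\cite[Theorem 3.3]{BD1}}]\label{exists}
Placing $\nu^{1/2}$ at each dot and $\nu^{-1/2}$ at each cross turns $\Zo$ into a homomorphic expansion $Z^{BD}$ of dKTGs.
\end{theorem}

Orientation switch and cancel are bijections. When discussing maps which commute with them, we may therefore forget the edge orientations and remember only the {\it weight} of each edge, its number of dots minus its number of crosses. Let $\bigcirc_m$ be the circle of weight $m$. A tree connected sum with $\bigcirc_m$ adds $m+2$ to the weight of an edge. Up to weights, unzipping an edge is a tree connected sum with a planar theta graph \cite[proof of Lemma 3.2]{BD1}.

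\subsection{Theta graphs and trees}

For a finite set $X$, let $\theta_X$ be the graph with a bottom vertex, a top vertex, and one edge between them for each element of $X$. Stacking from bottom to top makes $\calA(\theta_X)$ an algebra, and exchanging the two vertices gives an anti-automorphism $\sigma$. A map $X'\to X$ induces a homomorphism $\calA(\theta_X)\to\calA(\theta_{X'})$, which doubles, deletes and permutes edges and commutes with $\sigma$.

We write elements of $\calA(\theta_{\{0,\dots,m\}})$ as functions $f(x_1,\dots,x_m,x_0)$ of variables with sum zero. The homomorphisms above then replace each variable by the sum of its preimages. Thus $x+y$ denotes a doubled edge, $0$ denotes a deleted edge, and $-x$ is the sum of all the variables other than $x$. Clearing the edge $0$ of legs identifies this algebra with $\calA(\uparrow_m)$, and we often omit the last variable. For $g\in\calA(\uparrow)$ we have $\sigma g(x)=g(-x)$, as both sides come from reflecting a circle. The single chord $t(x,y)$ is central in $\calA(\uparrow_2)$. Put
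\begin{align*}
dg(x,y)&=g(x)+g(y)-g(x+y),\\
df(x,y,z)&=f(x,y)+f(x+y,z)-f(y,z)-f(x,y+z),\\
d\varphi(x,y,z,w)&=\varphi(x,y,z)+\varphi(x,y+z,w)+\varphi(y,z,w)-\varphi(x+y,z,w)-\varphi(x,y,z+w).
\end{align*}
The following lemma is standard; see \cite{Dr,LM,BN2}.

\begin{lemma}\label{coh}
The following hold in each positive degree.
\begin{enumerate}
\item An element which is additive in a variable is a combination of diagrams with exactly one leg on that strand. In particular, $dg=0$ implies $g=0$.
\item If $df=0$ and $f(x,y)=f(y,x)$, then $f=dg$ for some $g$.
\item If $d\varphi=0$, then $\varphi=df+\alpha$ with $\alpha$ totally antisymmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
The PBW isomorphism \cite{BN1} identifies $\calA(\uparrow_m)$ with the degree completion of $\bigoplus_\ell \mathcal D_\ell\otimes_{S_\ell}(k^m)^{\otimes\ell}$, where $\mathcal D_\ell$ is the space of Jacobi diagrams with $\ell$ numbered legs. It turns doubling into linear substitution. This gives (1), since $\mathcal D_1=0$. Up to signs, $m\mapsto(k^m)^{\otimes\ell}$ is the multilinear part of the cobar complex of a symmetric coalgebra. Its cohomology is the sign representation of $S_\ell$, in degree $\ell$, represented by the antisymmetric tensor. Hence every cocycle is a coboundary plus a totally antisymmetric element, which gives (2) and (3).
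\end{proof}

Let $T,T'$ be trivalent trees, with cyclic orders at the vertices, having the same set of leaves $X$, where $|X|\geq3$. Let $\bar T$ denote $T$ with all cyclic orders reversed. The skeleton $\langle T,T'\rangle$ is obtained by joining the leaves of $T$, at the bottom, to those of $\bar T'$, at the top. We give the joining edges weight $-1$ and the other edges weight $0$. Contracting both trees identifies $\calA(\langle T,T'\rangle)$ with $\calA(\theta_X)$.

Choosing a leaf as the root turns a tree into a parenthesized word in the other leaves, with cyclic order (left, right, root) at each vertex. For example, $\langle12,12\rangle$ is the planar theta graph and $\langle(12)3,1(23)\rangle$ is the planar tetrahedron.

\section{The homomorphic expansions}

We begin with the exact extent to which one can do without dots.

\begin{theorem}\label{sharp}
Let $P$ be a set of the four operations on KTGs. There is an expansion which commutes with every operation in $P$ if and only if $P$ does not contain both orientation switch and edge unzip.
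\end{theorem}

The proof is independent of the rest of the paper, and is given in the appendix.

\subsection{Two families of automorphisms}

By an {\it automorphism} we mean a family of filtered linear maps $G:\calA(\Gamma)\to\calA(\Gamma)$, one for each dotted skeleton, such that $G-\mathrm{id}$ raises degree and $G$ commutes with isomorphisms of skeleta and with the three operations. If $Z$ is a homomorphic expansion, so is $GZ$. If $Z'$ is another one, then $Z'Z^{-1}$ is an automorphism. So the homomorphic expansions form a principal homogeneous space over the group of automorphisms, and our task is to compute this group.

For $F\in\calA(\uparrow_2)$ put $F^*(x,y,z)=\sigma F(y,x,z)$. Call $F$ {\it cyclic} if $F(x,y,z)=F(y,z,x)$. Define
\begin{align*}
U&=\{F=1+\cdots:\ F\text{ is cyclic and }F^*=F^{-1}\},\\
U_0&=\{g(x)g(y)g(z):\ g=1+\cdots\in\calA(\uparrow),\ g(x)g(-x)=1\}.
\end{align*}
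Then $U=\exp\fu$, where $\fu$ consists of the cyclic $f$ with $f^*=-f$, and $U_0$ is a central subgroup of $U$.

To {\it insert} a cyclic $F$ at a vertex $v$, remove the top vertex of the theta graph carrying $F$, and put the resulting tripod in place of a small neighbourhood of $v$. The cyclic order $(1,2,0)$ is matched with that at $v$. Up to weights this is a tree connected sum, so it is well defined. For $F\in U$, let $G_F$ insert $F$ at every trivalent vertex.

If $v$ is a vertex of a tree $T$, write $F_v=F(x,y,z)$, where $x,y,z$ are the sums of the leaves on the three branches at $v$, in cyclic order. The $F_v$ commute, because insertions at different vertices do. Insertion at the corresponding vertex of a top tree $\bar T$ is right multiplication by $F^*_v$. Hence
\begin{equation}\label{twist}
G_F(a)=\prod_{v\in T}F_v\cdot a\cdot\prod_{v\in T'}F_v^{-1}
\qquad\text{for }a\in\calA(\langle T,T'\rangle).
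\end{equation}

For the second family, let $B$ be the set of series $\beta=t+\cdots\in\calA(\uparrow_2)$, with the dots denoting terms of higher degree, which are symmetric in the two variables and additive in each. By Lemma \ref{coh}(1), these are the symmetric series of diagrams with one leg on each strand that begin with $t$. Following \cite{Le}, let $\Psi_\beta$ replace every chord of a chord diagram by $\beta$.

\begin{lemma}\label{auts}
The maps $G_F$ and $\Psi_\beta$ are automorphisms, $G_F=\mathrm{id}$ for $F\in U_0$, and
\begin{equation}\label{law}
G_F\Psi_\beta\,G_{F'}\Psi_{\beta'}=G_{F\Psi_\beta(F')}\Psi_{\Psi_\beta(\beta')}.
\end{equation}
\end{lemma}

\begin{proof}
The map $\Psi_\beta$ replaces each chord ending by a single leg. It therefore preserves $VI$ and commutes with the operations. It preserves $4T$ because, by $IHX$ and $STU$, the sum over the four positions of a leg next to the two legs of $\beta$ vanishes.

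For $G_F$, only the tree connected sum needs checking. Suppose it is taken along $\bar T\subset\Gamma_1$ and $T\subset\Gamma_2$, with set of leaves $X$. After these trees are contracted, $\calA(\theta_X)$ acts at the two resulting vertices, on the right on $\calA(\Gamma_1)$ and on the left on $\calA(\Gamma_2)$, and $(aE)\#b=a\#(Eb)$. The insertions on $\bar T$ act as $\prod F_v^*$, and those on $T$ act as $\prod F_v$. These cancel, leaving exactly the insertions at the vertices of $\Gamma_1\#\Gamma_2$.

If $F\in U_0$, each edge receives $g$ from its two ends with opposite orientations, and the two copies cancel. Finally, $\Psi_\beta$ commutes with products, with $\sigma$ and with substitutions. So it preserves $U$, $U_0$ and $B$, and \eqref{law} follows.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
The homomorphic expansions of dKTGs are exactly the maps
\[
G_F\,\Psi_\beta\,Z^{BD},\qquad F\in U,\quad\beta\in B.
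\]
The expansion determines $\beta$, and determines $F$ up to multiplication by $U_0$. Thus the homomorphic expansions form a principal homogeneous space over the group $(U/U_0)\rtimes B$.
\end{theorem}

We reduce this to a linear statement. A {\it derivation} of degree $n$ is a family of linear maps $D$ on the spaces $\calA(\Gamma)$ which raises degree by $n$, commutes with isomorphisms, orientation switch and cancel, and satisfies
\[
D(a\#b)=Da\#b+a\#Db.
\]
If $G$ is an automorphism, the leading part of $G-\mathrm{id}$ is a derivation. For homogeneous $f\in\fu$, the leading part of $G_{\exp f}-\mathrm{id}$ is the sum $D_f$ of the insertions of $f$ at one vertex at a time. For a symmetric biadditive $\eta$ of degree at least $2$, the leading part of $\Psi_{t+\eta}-\mathrm{id}$ is the sum $D_\eta$ of the replacements of one chord at a time by $\eta$.

\begin{proposition}\label{der}
Every derivation of degree $n\geq1$ is $D_f+D_\eta$, with $f\in\fu$ of degree $n$ and $\eta$ symmetric, biadditive and of degree $n+1$.
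\end{proposition}

We prove this in the next subsection. For uniqueness we need one more fact.

\begin{lemma}\label{kernel}
If $f\in\fu$ is homogeneous, $df=0$ and $f(x,y)=f(y,x)$, then $\exp f\in U_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{coh}(2), $f(x,y,z)=g(x)+g(y)-g(-z)$. Cyclicity gives $g(x)+g(-x)=g(z)+g(-z)$. Setting $z=0$ shows that $g(-x)=-g(x)$, so $f=g(x)+g(y)+g(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be an automorphism such that $G-\mathrm{id}$ raises degree by at least $n$. By Proposition \ref{der}, $G=G_{\exp f}\Psi_{t+\eta}G'$, where $G'-\mathrm{id}$ raises degree by at least $n+1$. Iterate, and multiply the factors using \eqref{law}. The resulting $F$ and $\beta$ stabilize in each degree, so $G=G_F\Psi_\beta$.

Suppose that $G_F\Psi_\beta=G_{F'}\Psi_{\beta'}$, and put $E=F'^{-1}F$. Since $\Psi_\beta$ and $\Psi_{\beta'}$ fix all empty diagrams, so does $G_E$. Let $f\in\fu$ be the lowest term of $E-1$. Formula \eqref{twist} for $\langle(12)3,1(23)\rangle$ and $\langle12,21\rangle$ gives $df=0$ and $f(x,y)=f(y,x)$. Hence $\exp f\in U_0$. Replacing $E$ by $E\exp(-f)$ and continuing, we get $E\in U_0$. Then $\Psi_\beta=\Psi_{\beta'}$, and evaluating on $t$ gives $\beta=\beta'$.
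\end{proof}

\begin{remark}\label{example}
The group $U/U_0$ is infinite dimensional. Let $c_i$ be a short chord on the edge $i$, and let $p$ be a nonzero symmetric polynomial. Then
\[
f=(c_1-c_2)(c_2-c_0)(c_0-c_1)\,p(c_0,c_1,c_2)
\]
lies in $\fu$. It is nonzero, as the abelian weight system $c_i\mapsto x_i^2$ shows. It is antisymmetric in $x_1,x_2$, whereas all elements of $U_0$ are symmetric. The group $U_0$ itself is trivial if and only if finite type invariants cannot detect the orientation of a knot. Theorem \ref{main} holds in either case.
\end{remark}

\subsection{The derivations}

We first solve the linearized pentagon and hexagon equations.

\begin{lemma}\label{linear}
Let $\varphi\in\calA_n(\uparrow_3)$ and $r\in\calA_n(\uparrow_2)$, with $n\geq1$, satisfy $d\varphi=0$, $r(x,y)=-r(y,x)$ and
\begin{equation}\label{hex}
\varphi(x,y,z)+r(x,y+z)+\varphi(y,z,x)=r(x,y)+\varphi(y,x,z)+r(x,z).
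\end{equation}
Then there is an $f$ with $\varphi=df$ and $r(x,y)=f(x,y)-f(y,x)$.
\end{lemma}

\begin{proof}
Every pair of the stated form solves the equations. By Lemma \ref{coh}(3), we may subtract one and assume that $\varphi$ is totally antisymmetric. Then \eqref{hex} reads
\[
r(x,y)+r(x,z)-r(x,y+z)=3\varphi(x,y,z).
\]
The left side is symmetric in $y,z$ and the right side is antisymmetric, so both vanish. Thus $\varphi=0$ and $r$ is biadditive. In particular $dr=0$, and we may take $f=r/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{der}]
Let $D$ be a derivation of degree $n$, and let $\phi_\Gamma\in\calA_n(\Gamma)$ be its value on the empty diagram. Then
\begin{equation}\label{cocycle}
\phi_{\Gamma_1\#\Gamma_2}=\phi_{\Gamma_1}\#1+1\#\phi_{\Gamma_2}.
\end{equation}

\smallskip\noindent{\it Step 1: pairs of trees.}
Put $c(T,T')=\phi_{\langle T,T'\rangle}\in\calA_n(\theta_X)$. This is natural under bijections of $X$, and satisfies
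\begin{enumerate}
\item[(i)] $c(T,T'')=c(T,T')+c(T',T'')$;
\item[(ii)] $c(T\circ S,T'\circ S')=c(T,T')+c(S,S')$;
\item[(iii)] $c(T,T')=\sigma c(\bar T',\bar T)$.
\end{enumerate}
In (ii), $\circ$ grafts two trees along chosen leaves. Each term on the right is pulled back by substituting, for its chosen leaf, the sum of the remaining leaves of the other tree.

Indeed, (i) is \eqref{cocycle} for the sum of $\langle T,T'\rangle$ and $\langle T',T''\rangle$ along $\bar T'$ and $T'$. The joining edges get weight $-1-1+1=-1$, as required. Relation (ii) is \eqref{cocycle} for the sum of $\langle T,T'\rangle$ and $\langle S,S'\rangle$ along segments of the two chosen joining edges. We put one of the two crosses on each new edge, where it cancels the new dot. Relation (iii) comes from turning the skeleton upside down.

Let $\varphi=c((12)3,1(23))$ and $r=c(12,21)$. By (i), $c(T,T)=0$. Now choose a root and use (ii). If $T'$ arises from $T$ by changing a subword $(w_1w_2)w_3$ to $w_1(w_2w_3)$, then $c(T,T')=\varphi(w_1,w_2,w_3)$, where each word stands for the sum of its letters. For the change from $w_1w_2$ to $w_2w_1$ we get $r(w_1,w_2)$. These moves connect any two words, and by (i) the total along a closed path is zero. The pentagon, the hexagon and the double transposition give the hypotheses of Lemma \ref{linear}. So there is an $f$ with $\varphi=df$ and $r=f(x,y)-f(y,x)$. For every choice of root it follows that
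\begin{equation}\label{potential}
c(T,T')=\sum_{v\in T}f_v-\sum_{v\in T'}f_v,
\end{equation}
where the third variable of each $f_v$ is the branch containing the root. Adding an element $dh$ to $f$ changes neither $\varphi$ nor $r$.

\smallskip\noindent{\it Step 2: choosing $f$ in $\fu$.}
Take four leaves $w,x,y,z$. The trees $(xy)z$ and $x(yz)$ rooted at $w$ are the trees $w(xy)$ and $(wx)y$ rooted at $z$. Hence $df(x,y,z)+df(w,x,y)=0$. Setting $z=0$, we find that for $w+x+y=0$,
\begin{equation}\label{defect}
f(w,x)-f(x,y)=h(w)-h(-y),\qquad\text{where }h(w)=f(w,-w)-f(-w,0).
\end{equation}
Summing over the cyclic permutations of $w,x,y$ shows that $h(w)-h(-w)$ is additive. It therefore vanishes, by Lemma \ref{coh}(1). Consequently
\[
dh(w,x)-dh(x,y)=2h(w)-2h(y),
\]
and by \eqref{defect} the element $f-\frac12dh$ is cyclic. We use it in place of $f$.

The two sums in \eqref{potential} no longer depend on the root. Also, $\sigma$ takes the sum for $f$ and $\bar T$ to the sum for $f^*$ and $T$. By (iii), then, \eqref{potential} holds for $-f^*$ as well, and so it holds for $\frac12(f-f^*)\in\fu$. By \eqref{twist}, subtracting from $D$ the derivation attached to this element makes $c=0$. We assume this from now on.

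\smallskip\noindent{\it Step 3: all empty diagrams.}
Let $\epsilon=\phi_{\bigcirc_{-1}}$, which is invariant under reflecting the circle. By \eqref{cocycle}, raising the weight of an edge $e$ by one adds $\epsilon_e$ to $\phi$. The four joining edges of the tetrahedron $\langle(12)3,1(23)\rangle$ form a cycle $C$. So on the tetrahedron with all weights zero, $\phi=\sum_{e\in C}\epsilon_e$. This element is invariant under a rotation of order three, which takes $C$ to a cycle sharing exactly two edges with $C$. Pulling back to $C$ gives $4\epsilon=2\epsilon$. Hence $\epsilon=0$, and $\phi$ does not depend on the weights.

Let $\Gamma$ be connected, with first Betti number $g\geq2$. Cutting $g$ suitable edges turns it into a tree $T$ whose $2g$ leaves are paired. Do the same to a skeleton $\Gamma_0=\langle T_0,T_0\rangle$ with the same Betti number, obtaining a tree $T'$. Match the leaves of $T$ and $T'$, respecting the pairings. Up to weights, $\Gamma=\langle T,T'\rangle\#\Gamma_0$, so $\phi_\Gamma=0$ by \eqref{cocycle}.

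We may {\it zip} two disjoint arcs of any skeleton into a single edge, choosing the cyclic orders so that unzipping restores the skeleton. A few such moves make it connected, with Betti number at least $2$. Unzip is a tree connected sum with a theta graph, so \eqref{cocycle} now gives $\phi_\Gamma=0$ for all $\Gamma$.

\smallskip\noindent{\it Step 4: chords.}
Since $D$ kills all empty diagrams, it commutes with every map $a\mapsto a\#1$. The sums used in Step 1 show that its action on $\calA(\langle T,T'\rangle)=\calA(\theta_X)$ is independent of the trees and commutes with doubling edges. By naturality it also commutes with permuting them. Since $t$ is symmetric and biadditive, so is $\eta=D(t)$. The derivation $D-D_\eta$ kills $t$ and all empty diagrams.

It remains to see that these generate everything under tree connected sums. Given a chord diagram, zip together, for each chord, two short arcs next to its endpoints. Each chord now joins two half-edges at a vertex of its own. The new diagram is obtained from an empty diagram by vertex connected sums with copies of $t$, and the original one is recovered by unzips. The weights can be adjusted by sums with empty diagrams on circles. Hence $D=D_\eta$.
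\end{proof}

\section{The relationship with Drinfel'd associators}

An {\it associator} is an element $\Phi=1+\cdots\in\calA(\uparrow_3)$ which satisfies the pentagon equation
\[
\Phi(x,y,z)\,\Phi(x,y+z,w)\,\Phi(y,z,w)=\Phi(x+y,z,w)\,\Phi(x,y,z+w)
\]
and the two hexagon equations
\[
\Phi(x,y,z)\,e^{\pm t(x,y+z)/2}\,\Phi(y,z,x)=e^{\pm t(x,y)/2}\,\Phi(y,x,z)\,e^{\pm t(x,z)/2},
\]
and which has $\Phi(z,y,x)=\Phi(x,y,z)^{-1}$ and becomes $1$ when any one of $x,y,z$ is set to $0$. We call it {\it spherical} if, in addition,
\[
\Phi(x,y,z)=1\ \text{ when }x+y+z=0,\qquad\text{and}\qquad\sigma\Phi=\Phi^{-1}.
\]
These are properties (3) and (4) of \cite[Section 4]{BD1}.

For a homomorphic expansion $Z$, let $\Phi_Z$ be its value on the planar embedding of $\langle(12)3,1(23)\rangle$. Let $R_Z$ be its value on $\langle12,21\rangle$ drawn with a single positive crossing, between the edges $1$ and $2$. Call $Z$ {\it normalized} if $R_Z=e^{t/2}$. By \cite[Theorem 4.2 and Remark 4.4]{BD1}, $Z^{BD}$ is normalized and its $\Phi$ is a spherical associator. We can now prove the converse. Its existence part is anticipated, without proof, in \cite[Remark 4.3]{BD1}.

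\begin{theorem}\label{assoc}
The map $Z\mapsto\Phi_Z$ is a bijection from the normalized homomorphic expansions of dKTGs to the spherical associators.
\end{theorem}

\begin{proof}
For $Z=G_F\Psi_\beta Z^{BD}$, formula \eqref{twist} gives
\[
R_Z=F(x,y)\,e^{\beta/2}\,F(y,x)^{-1},\qquad R_Z(x,y)R_Z(y,x)=Fe^\beta F^{-1}.
\]
As $t$ is central, $Z$ is normalized if and only if $\beta=t$ and $F$ lies in the subgroup $U_s$ of $U$ defined by $F(x,y)=F(y,x)$. So the normalized expansions form a principal homogeneous space over $U_s/U_0$. The group $U_s$ acts on their associators by the twist
\[
\Phi^F=F(x,y)F(x+y,z)\,\Phi\,F(x,y+z)^{-1}F(y,z)^{-1}.
\]
We show that $U_s/U_0$ acts freely and transitively on the spherical associators.

For $F\in U_s$ we have $\sigma F=F^{-1}$. On the other hand, $\sigma F(x,-x,0)=F(-x,x,0)=F(x,-x,0)$, so $F(x,-x,0)=1$. By cyclicity, $F$ becomes $1$ when any of its three variables is $0$. Twisting by such a symmetric element preserves associators \cite{Dr,LM}. The condition $\sigma\Phi=\Phi^{-1}$ is preserved because $\sigma F=F^{-1}$. If $x+y+z=0$, then $F(x+y,z)=F(x,y+z)=1$ and $F(x,y)=F(y,z)$, so the other condition is preserved too.

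If $\Phi^F=\Phi$, the lowest term $f$ of $F-1$ is symmetric and has $df=0$. Lemma \ref{kernel} and induction on the degree give $F\in U_0$. This proves freeness.

Now let $\Phi,\Phi'$ be spherical associators which agree below degree $n$, and let $\varphi$ be the degree $n$ part of $\Phi'-\Phi$. The pair $(\varphi,0)$ satisfies the hypotheses of Lemma \ref{linear}, so $\varphi=df$ with $f$ symmetric. Since $\sigma\varphi=-\varphi$, we may replace $f$ by $\frac12(f-\sigma f)$, and then $\sigma f=-f$. As above, it follows that $f(x,-x)=0$. For $x+y+z=0$ we get
\[
0=\varphi(x,y,z)=f(x,y)-f(y,z),
\]
so $f$ is cyclic. Thus $\exp f\in U_s$, and $\Phi^{\exp f}$ agrees with $\Phi'$ through degree $n$. Iterating proves transitivity.
\end{proof}

\begin{remark}
Every even Drinfel'd associator $\Phi(t_{12},t_{23})$ is spherical. Indeed, the two chords commute once $x+y+z=0$, and $\sigma$ reverses words in them, which inverts an even group-like series. So each one comes from exactly one normalized expansion. Normalization is a real restriction: for $f$ as in Remark \ref{example}, the expansion $G_{\exp f}Z^{BD}$ has $R=e^{t/2+2f}$, which is not even symmetric.
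\end{remark}

\begin{remark}
We have not used the rotational symmetry listed as property (5) in \cite{BD1}. A rotation of order three moves the four crosses of the tetrahedron, so it preserves $\Phi_Z$ only up to the corresponding factors $\nu^{\pm1/2}$.
\end{remark}

\section{A note on links and the LMO invariant}

The construction of \cite{LMMO} uses the invariant $\check Z$, which is the Kontsevich integral with an extra $\nu$ on each component. It is observed in \cite[Section 5]{BD1} that $\check Z$ is the restriction of $Z^{BD}$ to links with two dots on each component. The classification shows that this normalization is forced.

\begin{corollary}
Let $Z$ be any homomorphic expansion of dKTGs. There is a $\beta\in B$ such that adding a dot multiplies $Z$ by $\Psi_\beta(\nu)^{1/2}$, and such that $Z=\Psi_\beta\check Z$ on links with two dots on each component. If a unit change of framing multiplies $Z$ by $e^{c/2}$, where $c$ is a short chord, then $\beta=t$ and $Z=\check Z$ on these links.
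\end{corollary}

\begin{proof}
Write $Z=G_F\Psi_\beta Z^{BD}$. The map $G_F$ commutes with placing elements of $\calA(\uparrow)$ on edges, and is the identity on links. This proves the first assertion. A unit change of framing multiplies $Z$ by $e^{\Psi_\beta(c)/2}$. By PBW, the element $\Psi_\beta(c)$ determines the symmetric two-legged series $\beta$.
\end{proof}

\section{Appendix}

\subsection*{Proof of Theorem \ref{sharp}: existence}

If $P$ does not contain unzip, take $\Zo$. It remains to construct an expansion which commutes with unzip, delete and connected sum.

At a vertex which is neither a source nor a sink, call the {\it stem} the half-edge whose direction (incoming or outgoing) differs from that of the other two. Modify $\Zo$ by placing, at every such vertex, $\nu^{1/4}$ on the stem and $\nu^{-1/4}$ on each of the other two half-edges. The result is an expansion.

An unzippable edge is the stem at both of its ends. So it receives $\nu^{1/2}$, and each daughter inherits $\nu^{-1/2}$. These are exactly the factors in \eqref{anomaly}. An edge which is deleted, or created by a connected sum, is the stem at neither end. Its own factors act trivially: in the first case they are deleted, and in the second a leg on the new bridge makes the diagram vanish. The other two factors at each end cancel. This proves existence.

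\subsection*{Proof of Theorem \ref{sharp}: nonexistence}

Suppose that an expansion $Z$ commutes with orientation switch and unzip. We will reach a contradiction in degree two. None of the graphs below has an edge from a vertex to itself, so any edge can be unzipped after switching orientations.

The map $G=Z(\Zo)^{-1}$ satisfies $u_eG=G\tilde u_e$. Let $b_\Gamma\in\calA_2(\Gamma)$ be the degree two part of $G(1)$. It is natural under isomorphisms and orientation switches, and \eqref{anomaly} gives
\begin{equation}\label{b}
u_e(b_\Gamma)=b_{u_e\Gamma}+\tfrac1{48}W(e',e''),
\end{equation}
where the wheel has one leg on each daughter.

We test \eqref{b} with the weight system of $\mathfrak{sl}_2$ and its Killing form $(\ ,\ )$. Assign to each oriented edge $e$ an element $g_e$ of the formal group of $\mathfrak{sl}_2$. A diagram defines a functional on gauge invariant power series in the $g_e$. Each leg differentiates by inserting a Lie algebra element at its position, chords contract these elements, and the result is evaluated at $g_e=1$. By the Leibniz rule, unzipping diagrams is adjoint to taking holonomies along the natural map $u_e\Gamma\to\Gamma$. A diagram of degree two differentiates at most four times.

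For a closed path $x$, let $\ell_x$ be the logarithm of its holonomy, and put $K(x)=(\ell_x,\ell_x)$. Let $[x]_\Gamma$ be $\kappa$ times the value of $b_\Gamma$ on $K(x)$, for a constant $\kappa$ chosen as follows. The weight of $W(e',e'')$ is a nonzero multiple of that of a chord. Its value on $K(x)$ is therefore a fixed nonzero multiple of $n'n''$, where $n',n''$ are the signed numbers of times $x$ passes through the daughters, both oriented as $e$. So we can choose $\kappa\neq0$ such that
\begin{equation}\label{rule}
[x]_\Gamma=[x]_{u_e\Gamma}-n'n''
\end{equation}
for every closed path $x$ in $u_e\Gamma$.

For $\xi\in H_1(\Gamma)$ put $L_\xi=\sum_e\xi(e)\log g_e$. Define a symmetric bilinear form on $\Lambda^2H_1(\Gamma)$ by letting $Q(\xi\wedge\eta,\xi'\wedge\eta')$ be $\kappa$ times the value of $b_\Gamma$ on $([L_\xi,L_\eta],[L_{\xi'},L_{\eta'}])$. This polynomial is homogeneous of degree four, so the order of the legs does not matter and $4T$ is respected. The $VI$ relation is respected because the four classes are cycles. The wheel in \eqref{b} kills quartics, so the form $Q$ of $u_e\Gamma$ is the pull-back of that of $\Gamma$. We abbreviate $Q(\alpha,\alpha)$ to $Q(\alpha)$, and use the same letter for a loop and its homology class.

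\begin{lemma}\label{ids}
For loops $x,y,o$ with a common base point,
\begin{equation}\label{I1}
[xo]+[x^{-1}o]-2[o]=2[x]-\tfrac16Q(x\wedge o).
\end{equation}
If $x\wedge y$ is $Q$-orthogonal to $x\wedge y$, $o\wedge x$ and $o\wedge y$, then
\begin{equation}\label{I2}
[xy^{-1}]+[xoy^{-1}o^{-1}]+2\big([xoy]-[xo]-[oy]+[o]\big)-2[x]-2[y]
=\tfrac23Q(o\wedge x,o\wedge y).
\end{equation}
\end{lemma}

\begin{proof}
We compute modulo degree five in $\ell_x,\ell_y,\ell_o$, and write $|\ell|^2=(\ell,\ell)$. The Baker--Campbell--Hausdorff formula gives
\[
K(xo)=|\ell_x+\ell_o|^2-\tfrac1{12}\big|[\ell_x,\ell_o]\big|^2,
\]
which proves \eqref{I1}.

Let $E$ be the left side of \eqref{I2}, with $K$ in place of the brackets. Its quadratic part vanishes. Only $K(xoy)$ and $K(xoy^{-1}o^{-1})$ have cubic parts. These are $(\ell_x,[\ell_o,\ell_y])$ and $-2(\ell_x,[\ell_o,\ell_y])$, so they cancel in $E$. By invariance of the form, the quartic part is a combination of the six inner products among $[\ell_x,\ell_y]$, $[\ell_o,\ell_x]$ and $[\ell_o,\ell_y]$. The squares of the last two do not occur, since $E=0$ when $x=1$ or $y=1$. The three products involving $[\ell_x,\ell_y]$ contribute nothing, by hypothesis. To find the remaining coefficient, put $y=x$. The formula for $K(xo)$ then gives $E=(1-\frac13)\big|[\ell_o,\ell_x]\big|^2$.
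\end{proof}

Let $\Theta$ be the planar theta graph, and let $\Theta'$ be obtained from it by reversing the cyclic order at one vertex. Write $\bigcirc^m$ for the union of $m$ circles. Extra circles will be used to eliminate $Q$.

\begin{lemma}\label{links}
The form $Q$ vanishes on $\bigcirc^m$ for $m\geq5$, and on $\Theta\sqcup\bigcirc^j$ for $j\geq3$.
\end{lemma}

\begin{proof}
By naturality, $Q$ on $\bigcirc^m$ is invariant under signed permutations. Each of the three unzips of $\Theta\sqcup\bigcirc^{m-2}$ yields $\bigcirc^m$ and induces an isomorphism on $H_1$. Comparing two of them shows that $Q$ is also invariant under an elementary matrix. So it is invariant under $SL_m(\mathbb Z)$, and hence under $SL_m$, by Zariski density. For $m\geq5$ there is no nonzero $SL_m$-invariant $4$-linear form on $k^m$. The same isomorphisms give the second statement.
\end{proof}

Let $N$ be the {\it necklace} with edges
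\[
p,q:v_1\to v_2,\qquad a:v_2\to v_3,\qquad r,s:v_3\to v_4,\qquad a':v_4\to v_1,
\]
drawn in the plane with faces $p\bar q$, $r\bar s$, $pasa'$ and $qara'$. Here a bar reverses an edge. Let $N'$ be obtained from $N$ by reversing the cyclic orders at $v_1$ and $v_4$, so that both bigons are twisted. In either graph, consider the loops
\[
x=p\bar q,\qquad o=qasa',\qquad y=\bar a'\bar s\,ra'.
\]
In both graphs, unzipping $a$ or $a'$ joins $p$ to $s$ and $q$ to $r$, and yields $\Theta$. Two of its three cycles are $xo$ and $oy$, which have $n'n''=0$. The third is $xoy^{-1}o^{-1}$ for $a$ and $xy^{-1}$ for $a'$, and has $n'n''=-1$.

Let $\lambda_m$ be the bracket of a component of $\bigcirc^m$. By \eqref{rule}, each cycle of $\Theta$ in $\Theta\sqcup\bigcirc^j$ has bracket $\lambda_{j+2}$. So in both $N\sqcup\bigcirc^j$ and $N'\sqcup\bigcirc^j$,
\begin{equation}\label{both}
[xo]=[oy]=\lambda_{j+2},\qquad[xy^{-1}]=[xoy^{-1}o^{-1}]=\lambda_{j+2}+1.
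\end{equation}

\begin{lemma}\label{one}
$\lambda_m=1$ for all $m\geq5$.
\end{lemma}

\begin{proof}
Work in $N\sqcup\bigcirc^j$ with $j\geq3$. Unzipping any of $p,q,r$ yields $\Theta\sqcup\bigcirc^{j+1}$ and induces an isomorphism on $H_1$. Hence $Q=0$. The cycles of the resulting theta graphs include $x,y,o,xo,oy$ and $xoy$, all with $n'n''=0$. So these six brackets equal $\lambda_{j+3}$. By \eqref{both}, $\lambda_{j+3}=\lambda_{j+2}$. Calling this number $\lambda$, equation \eqref{I2} reads $2(\lambda+1)-4\lambda=0$.
\end{proof}

\begin{lemma}\label{ladder}
In $N'\sqcup\bigcirc^4$ we have $Q(x\wedge y)=0$.
\end{lemma}

\begin{proof}
Take a planar square $w_1w_2w_3w_4$ with an outward half-edge at each vertex. Attach the two ends of one twisted bigon at $w_1,w_2$, attach those of another at $w_3,w_4$, and add three circles. Unzipping $w_2w_3$ and $w_4w_1$ gives $N'\sqcup\bigcirc^4$. Unzipping $w_1w_2$ and $w_3w_4$ gives $\Theta'\sqcup\Theta'\sqcup\bigcirc^4$. The bigons are untouched in both cases.

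It therefore suffices to show that $Q(\xi\wedge\eta)=0$ for $\xi$ and $\eta$ in the homology of the first and the second copy of $\Theta'$. The three unzips of $\Theta'$ each give a single circle, and these circles span three distinct lines in the plane $H_1(\Theta')$. By Lemma \ref{links}, $Q(\xi\wedge\eta)$ vanishes when $\xi$ and $\eta$ lie on such lines. It is a quadratic form in each of $\xi$ and $\eta$, so it vanishes identically.
\end{proof}

We can now finish the proof. In $\Theta'\sqcup\bigcirc^4$, the three cycles of $\Theta'$ have a common bracket $\mu$, by symmetry. Let $\delta$ be the value of $Q$ on a generator of $\Lambda^2H_1(\Theta';\mathbb Z)$. Orient the edges $e_1,e_2,e_3$ of $\Theta'$ in parallel. Unzipping $e_3$ gives the circle $e_1\bar e_3e_2\bar e_3$, with $n'n''=1$, so its bracket is $\lambda_5-1=0$. Applying \eqref{I1} to the loops $e_1\bar e_3$ and $e_2\bar e_3$ gives $-\mu=2\mu-\delta/6$, that is,
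\begin{equation}\label{E1}
\delta=18\mu.
\end{equation}

Now work in $N'\sqcup\bigcirc^4$. Unzipping $p$ yields $\Theta'$, with cycles $y$, $x^2o$ and $x^2oy$. Unzipping $q$ yields $\Theta'$, with cycles $y$, $x^{-1}o$ and $x^{-1}oy$. In each case $n'n''$ is $0$ for $y$ and $1$ for the other two cycles. Hence
\begin{gather*}
[y]=\mu,\qquad[x^2o]=[x^{-1}o]=[x^2oy]=[x^{-1}oy]=\mu-1,\\
Q\big(y\wedge(o+2x)\big)=Q\big(y\wedge(o-x)\big)=\delta.
\end{gather*}
With Lemma \ref{ladder}, the second line gives $Q(o\wedge y,x\wedge y)=0$ and $Q(o\wedge y)=\delta$. In the same way, unzipping $r$ and $s$ gives $[x]=\mu$, $Q(o\wedge x,x\wedge y)=0$ and $Q(o\wedge x)=\delta$. Thus the hypothesis of \eqref{I2} holds. Unzipping $a$ and using Lemma \ref{links} gives $Q\big((o+x)\wedge(o+y)\big)=0$, and therefore
\[
Q(o\wedge x,o\wedge y)=\delta.
\]

By \eqref{I1}, the sequence $i\mapsto[x^io]$ has constant second difference $2\mu-\delta/6$. By \eqref{both} and Lemma \ref{one}, its values at $i=-1,0,1,2$ are $\mu-1,\ [o],\ 1,\ \mu-1$. It follows that $[o]=1$ and that the second difference is $\mu-2$. So
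\begin{equation}\label{E2}
\delta=6\mu+12.
\end{equation}
The sequence $i\mapsto[x^ioy]$ also has constant second difference. Its values are $\mu-1,\ 1,\ [xoy],\ \mu-1$, so $[xoy]=1$. Substituting into \eqref{I2}, we obtain
\begin{equation}\label{E3}
4-4\mu=\tfrac23\delta.
\end{equation}
Equations \eqref{E1} and \eqref{E2} give $\mu=1$ and $\delta=18$, and then \eqref{E3} says that $0=12$. Hence no such $Z$ exists, and Theorem \ref{sharp} is proved. \qed

\end{document}
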